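\documentclass[12pt,leqno,a4paper]{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{conj}{Conjecture}

\theoremstyle{definition}
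\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title[Characters of even degree and Sylow $2$-subgroups]{Characters of even degree and their restrictions to Sylow $2$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Giannelli and Navarro on linear constituents of Sylow restrictions at the prime $2$, for every finite group whose non-abelian composition factors are alternating, or of Lie type over a field whose order is not an odd power of a Mersenne prime.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite group, let $p$ be a prime and let $P$ be a Sylow $p$-subgroup of $G$. In some families of groups, each $\chi\in\Irr(G)$ of degree prime to $p$ has a single linear constituent on restriction to $P$, and this gives a canonical McKay bijection (see \cite{N} and \cite{G1}). Giannelli and Navarro \cite{GN} predicted that characters of degree divisible by $p$ never behave in this way.

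\begin{conj}
Let $\chi\in\Irr(G)$ be such that $p$ divides $\chi(1)$. Then the number of distinct linear constituents of $\chi_P$ is either zero or at least $p$.
\end{conj}

They proved this for symmetric groups, for $p$-solvable groups and for groups with abelian Sylow $p$-subgroups. Alternating groups were settled by Giannelli in \cite{G2}, where almost all of the work concerns the prime $2$. A version for blocks was studied in \cite{GS}. Rossi and Sambale \cite{RS} obtained a stronger statement for $p$-solvable groups, for $\PSL_2(q)$ and $\mathrm{Sz}(q)$, and for groups with dihedral or quaternion Sylow $2$-subgroups. The characters of symmetric groups attaining the bound were classified in \cite{GL}.

In this article we study the conjecture for $p=2$ and for general finite groups. Our main result gives the stronger conclusion that was found for solvable groups in \cite{GN}. We say that a twisted group ${}^dX(q)$ is defined over $\FF_q$, and we count the Tits group among the sporadic groups.

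\begin{thmA}
Let $G$ be a finite group. Suppose that every non-abelian composition factor of $G$ is either an alternating group, or a group of Lie type over $\FF_q$ where $q$ is not an odd power of a Mersenne prime. Let $P$ be a Sylow $2$-subgroup of $G$, let $\chi\in\Irr(G)$ have even degree, and let $\lambda$ be a linear constituent of $\chi_P$. Then $\chi_P$ contains $(\lambda_R)^P$ for some subgroup $R$ of index $2$ in $P$. In particular, the Conjecture holds for $G$ and $p=2$.
\end{thmA}

For groups of Lie type in odd characteristic, the parity of the degree turns out to be irrelevant.

\begin{thmB}
Let $G$ be an almost simple group whose socle $S$ is of Lie type over $\FF_q$, where $q$ is odd and is not a Mersenne prime. Then the conclusion of Theorem A holds for every $\chi\in\Irr(G)$ with $S\not\leq\ker\chi$, whatever its degree.
\end{thmB}

The condition on $q$ in Theorem B is needed. If $q>3$ is a Mersenne prime, then the characters of $\PSL_2(q)$ of degree $(q-1)/2$ have exactly one linear constituent on a Sylow $2$-subgroup.

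We do not settle the case $p=2$ of the Conjecture completely. We reduce it to a condition on simple groups (Section \ref{sec:red}), and we verify this condition for all simple groups except the sporadic groups and certain groups of Lie type over $\FF_q$ with $q$ a Mersenne prime. The higher odd powers are excluded from Theorem A only because the reduction passes through subfield subgroups.

In characteristic $2$ we use an equivariant form of Alvis--Curtis duality (Section \ref{sec:char2}). In odd characteristic we take a vector affording a linear constituent that violates Theorem B, and show that it is fixed by larger and larger subgroups, and finally by $S$ (Section \ref{sec:odd}). The only character tables needed there are those of $\PSL_2(q)$ and $\PGL_2(q)$.

\section{Background}\label{sec:back}

All modules are complex and finite-dimensional. For a finite group $H$ we write $\Lin(H)$ for its group of linear characters, and we put $e_H=|H|^{-1}\sum_{h\in H}h$. If $V$ is an $H$-module and $\lambda\in\Lin(H)$, then $V^\lambda$ is the $\lambda$-eigenspace of $H$ in $V$. Unless stated otherwise, $P$ is a Sylow $2$-subgroup of the group under discussion.

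We refer to \cite{GLS} for the automorphisms, Schur multipliers and involution centralizers of groups of Lie type. Two elementary facts about an odd prime power $q$ will be used without comment. If $q$ is not a Mersenne prime, then none of the numbers $q^j+1$ $(j\geq1)$ and $(q^k-1)/(q-1)$ $(k\geq 2)$ is a power of $2$. If $q-1$ is a power of $2$, then $q$ is prime or $q=9$.

\subsection{Isolated constituents}

\begin{defn}
Let $P$ be a $2$-group and let $V$ be a $P$-module. We say that $\lambda\in\Lin(P)$ is \textit{isolated} in $V$ if $V^\lambda\neq0$ and $V^{\lambda\mu}=0$ for every $\mu\in\Lin(P)$ of order $2$. The one-dimensional subspaces of $V^\lambda$ are then called \textit{isolated lines}.
\end{defn}

If $\mu$ has order $2$ and kernel $R$, then $(\lambda_R)^P=\lambda+\lambda\mu$. So Theorems A and B assert that certain modules have no isolated lines.

A \textit{projective action} of $G$ on $V$ is a homomorphism $G\to\PGL(V)$. We write $\hat G$ for the preimage in $\SL(V)$ of the image of $G$. This is a finite group acting linearly on $V$. The $P$-stable lines, and the quotient of the characters afforded by two of them, depend only on the image of $P$ in $\PGL(V)$. Hence isolated lines are also defined for projective actions. If a Sylow $2$-subgroup stabilizes a line, then the class of the action in $H^2(G,\CC^\times)$ restricts trivially to that subgroup, and so it has odd order.

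\begin{lem}\label{lem:basic}
Let $P$ be a $2$-group and let $V$ be a $P$-module.
\begin{itemize}
\item[(i)] If $\lambda$ is isolated and $\Phi(P)\leq D\leq P$, then $V^{\lambda_D}=V^\lambda$.
\item[(ii)] Suppose that $P$ permutes the summands of a subspace $W=W_1\oplus\cdots\oplus W_k$ of $V$. If $\lambda$ is isolated in $V$, then $W^\lambda$ lies in the sum of the $P$-stable summands.
\item[(iii)] An irreducible submodule of $V$ that is not an isolated line lies in a subspace $E'\oplus E''$ whose two summands are permuted transitively by $P$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) holds because $P/D$ is elementary abelian. In (ii), the sum over an orbit of length greater than $1$ is induced from a subgroup of index $2$. Its character is unchanged by multiplication with some $\mu$ of order $2$, so it does not contain $\lambda$. For (iii), a non-linear irreducible module is induced from a subgroup of index $2$. If instead $v$ and $v'$ afford $\lambda$ and $\lambda\mu$, where $\mu$ has order $2$, we take $E'=\CC(v+v')$ and $E''=\CC(v-v')$.
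\end{proof}

We say that a projective action of $P$ \textit{preserves} a decomposition $V=V_1\otimes\cdots\otimes V_k$ if $P$ permutes the indices and each $g\in P$ acts as a tensor product of isomorphisms $V_i\to V_{g(i)}$. The stabilizer $P_i$ of $i$ then acts projectively on $V_i$.

\begin{lem}\label{lem:tensor}
Let $P$ be a $2$-group preserving $V=V_1\otimes\cdots\otimes V_k$. If $V$ has an isolated line for $P$, then each $V_i$ has an isolated line for $P_i$.
\end{lem}

\begin{proof}
Decompose one factor $V_i$ from each orbit into irreducible $P_i$-subspaces, and transport these decompositions to the other factors. The tensor products of the summands are permuted by $P$. By Lemma \ref{lem:basic}(ii), some $P$-stable product $D_1\otimes\cdots\otimes D_k$ contains an isolated line of $V$.

Suppose that $D_1$, say, is not an isolated line of $V_1$. Choose $E_1=E'\oplus E''\supseteq D_1$ as in Lemma \ref{lem:basic}(iii). Put $E_{g(1)}=gE_1$ for $g\in P$, and $E_i=D_i$ for $i$ outside the orbit of $1$. Then $E_1\otimes\cdots\otimes E_k$ is the direct sum of the subspaces obtained by choosing one of the two summands in each $E_{g(1)}$. These subspaces are permuted by $P$. None of them is stable, since $P_1$ interchanges $E'$ and $E''$. This contradicts Lemma \ref{lem:basic}(ii).
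\end{proof}

\section{The proof of Theorem A}

\subsection{Reduction to simple groups}\label{sec:red}

\begin{defn}\label{def:good}
Let $S$ be a non-abelian simple group. An \textit{$S$-pair} $(G,V)$ consists of an almost simple group $G=SP$ with socle $S$, and a projective action of $G$ on $V$, such that $S$ acts irreducibly and $P$ has an isolated line. We say that $S$ is \textit{good} if $\dim V$ is odd for every $S$-pair.
\end{defn}

If $S\leq\PGL(V)$ is non-abelian simple and irreducible, then its centralizer in $\PGL(V)$ is trivial. So any finite subgroup of $\PGL(V)$ having $S$ as a normal subgroup is almost simple.

Let $\cC$ be a class of non-abelian simple groups. A \textit{$\cC$-group} is a finite group whose non-abelian composition factors lie in $\cC$. We call $\cC$ \textit{closed} if every maximal subgroup of odd index in a member of $\cC$ is a $\cC$-group. In this case, every subgroup $H$ of odd index in a $\cC$-group $G$ is a $\cC$-group. This follows by induction on $|G|$: we pass to $H\cap N$ and $HN/N$ if $G$ has a proper non-trivial normal subgroup $N$, and to a maximal subgroup containing $H$ otherwise.

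The first step of the next proof is the usual reduction by Clifford theory, as in \cite{RS}.

\begin{prop}\label{prop:red}
Let $\cC$ be a closed class of good simple groups. Let $G$ be a $\cC$-group acting projectively and irreducibly on $V$. If $P$ has an isolated line, then $\dim V$ is odd.
\end{prop}

\begin{proof}
We use induction on $\dim V$, and we may assume that $1\neq G\leq\PGL(V)$. Let $N$ be a minimal normal subgroup of $G$. By Lemma \ref{lem:basic}(ii), some $P$-stable homogeneous component of $V_{\hat N}$ contains an isolated line. Its stabilizer has odd index in $G$ and acts irreducibly on it. By induction we may therefore assume that $V_{\hat N}$ is homogeneous.

Now $G$ preserves a decomposition $V=W\otimes M$, where $W$ is an irreducible $\hat N$-module of dimension greater than $1$. Both factors are irreducible for $G$, and both have isolated lines by Lemma \ref{lem:tensor}. By induction we may assume that $\dim M=1$, so that $N$ is irreducible on $V$.

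If $N$ has odd order, then $\dim V$ is odd. If $N$ is a $2$-group, then it stabilizes a line, which is impossible. So $N=S_1\times\cdots\times S_k$ with $S_i\in\cC$, and $G$ preserves the corresponding decomposition $V=W_1\otimes\cdots\otimes W_k$. By Lemma \ref{lem:tensor}, the image of $S_iN_P(S_i)$ in $\PGL(W_i)$ gives an $S_i$-pair. Hence every $W_i$ has odd dimension.
\end{proof}

\subsection{Alternating groups and small fields}\label{sec:small}

The following lemma uses elements that lie in a unique Sylow subgroup. These are the \textit{picky} elements of Moret\'o and Rizo (see \cite{M}).

\begin{lem}\label{lem:picky}
Suppose that $N_G(P)=P$. Let $x\in P$ be such that $\Phi(P)=\langle x^2\rangle P'$ and every element of $xP'$ lies in a unique Sylow $2$-subgroup of $G$. If $G$ acts projectively and irreducibly on $V$ with an isolated line, then $\dim V$ is odd.
\end{lem}

\begin{proof}
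The action lifts to a central extension $\tilde G$ of $G$ by a group $Z$ of odd order. We regard $P$ as a subgroup of $\tilde G$, so that $N=N_{\tilde G}(P)=P\times Z$. For $\chi\in\Irr(\tilde G)$ put
$$\ell_\chi=\frac1{|P'|}\sum_{y\in xP'}\chi(y)=\sum_{\mu\in\Lin(P)}[\chi_P,\mu]\,\mu(x).$$
If $y\in xP'$ and $g\in\tilde G$, then $y^g\in xP'$ if and only if $g\in N$. The second orthogonality relation therefore gives $\sum_\chi|\ell_\chi|^2=|N:P'|$.

By the McKay conjecture for the prime $2$, proved in \cite{MS}, the group $\tilde G$ has exactly $|N:P'|$ irreducible characters of odd degree. For each of them, $\ell_\chi$ is a sum of an odd number of roots of unity of $2$-power order, and so is non-zero. The product of the corresponding numbers $|\ell_\chi|^2$ is Galois invariant, hence a positive integer. By the inequality of arithmetic and geometric means, their sum is at least $|N:P'|$. Thus $\ell_\chi=0$ whenever $\chi(1)$ is even.

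In a vanishing sum of roots of unity of $2$-power order, $\zeta$ and $-\zeta$ occur equally often. So if $\chi(1)$ is even and $\lambda$ is a linear constituent of $\chi_P$, then there is a linear constituent $\lambda\mu$ with $\mu(x)=-1$. This $\mu$ is trivial on $\langle x^2\rangle P'=\Phi(P)$, so it has order $2$.
\end{proof}

\begin{prop}\label{prop:small}
The following simple groups are good:
\begin{itemize}
\item[(i)] $\fA_6$, $\fA_7$, and $\PSL_2(q)$ for Mersenne primes $q>3$;
\item[(ii)] $\fA_n$ for all $n\geq5$;
\item[(iii)] $\Sp_{2n}(2)$ for $n\geq3$, $F_4(2)$ and $G_2(2)'$.
\end{itemize}
\end{prop}

\begin{proof}
Let $(G,V)$ be an $S$-pair.

(i) Here $Q=P\cap S$ is dihedral of order at least $8$, and $Q=N_S(C)$, where $C$ is its cyclic subgroup of index $2$. It follows that $N_G(Q)=P$, that $P$ is self-normalizing, and that $P$ is the only Sylow $2$-subgroup containing $C$. The group $P$ is dihedral, semidihedral, $D_8\times C_2$ or the holomorph of $C_8$. In each case there is $x\in P$ with $\langle x\rangle\cap S=C$ and $\Phi(P)=P'=\langle x^2\rangle$. Every element of $xP'$ generates $\langle x\rangle$, so Lemma \ref{lem:picky} applies.

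(ii) We may assume that $n\neq6,7$. Then $G$ is $\fA_n$ or $\fS_n$, and its Schur multiplier is a $2$-group, so $V$ is an ordinary $G$-module. If $\dim V$ is even, then $V_P$ has two distinct linear constituents, by \cite[Theorem A]{GN} and \cite[Theorem A]{G2}. Write a Sylow $2$-subgroup of $\fS_n$ as $E\rtimes P_0$, where $E$ is generated by $\lfloor n/2\rfloor$ disjoint transpositions and $P_0$ is a Sylow $2$-subgroup of $\fS_{\lfloor n/2\rfloor}$ permuting them. Then $P_0\leq\fA_n$, and $P=(E\cap G)\rtimes P_0$ is generated by involutions. So any two distinct linear characters of $P$ differ by a character of order $2$, and there is no isolated line.

(iii) Suppose first that $G$ is $\Sp_{2n}(2)$, $F_4(2)$ or $G_2(2)$. Then $P$ is a Borel subgroup $U$, which is self-normalizing and generated by involutions. Let $U^*\geq U'$ be the product of the non-simple positive root subgroups, and let $x$ be the product of the simple root elements $x_i$. The coset $xU^*$ consists of regular unipotent elements, and each of these lies in a unique Borel subgroup. So Lemma \ref{lem:picky} applies.

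Next let $G=\Aut(F_4(2))$. Then $P=U\langle\gamma\rangle$, where the involution $\gamma$ interchanges $x_1,x_2$ with $x_4,x_3$. Again $P$ is self-normalizing and generated by involutions. Take $x=\gamma x_1x_2$. Computing in $P/U^*\cong(C_2\times C_2)\wr C_2$, we see that every element of $xP'$ has its square in $x_1x_2x_3x_4U^*$. So Lemma \ref{lem:picky} applies.

Finally, let $G=G_2(2)'$. Then $P\cong C_4\wr C_2$ is self-normalizing. If $x\in P$ has order $8$, then $\Phi(P)=\langle x^2\rangle P'$, and all elements of $xP'$ have order $8$. They are regular unipotent elements of $G_2(2)$, and we conclude in the same way.
\end{proof}

\subsection{Characteristic $2$}\label{sec:char2}

The next argument is an equivariant version of the computation of the dual of a Gelfand--Graev character, which goes back to \cite{GLL}.

\begin{prop}\label{prop:char2}
Every simple group of Lie type in characteristic $2$ is good.
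\end{prop}

\begin{proof}
Let $(G,V)$ be an $S$-pair. We may exclude $\Sp_4(2)'\cong\fA_6$ and the groups in Proposition \ref{prop:small}(iii). Then $S=L/Z(L)$, where $L$ is the corresponding group of simply connected type. The exceptional parts of the Schur multipliers are $2$-groups, so $V$ is an ordinary $L$-module.

Let $U$ be a standard Sylow $2$-subgroup of $L$. Outer diagonal automorphisms have odd order, so we may take $P=U\rtimes A$, where $A$ consists of products of standard field and graph automorphisms. We lift the action of $A$ so that it fixes an isolated line pointwise. Then $V$ is a module for $L\rtimes A$, with an isolated $\lambda\in\Lin(P)$ that is trivial on $A$.

Let $\Pi$ be the set of simple reflections of the $BN$-pair of $L$. For $J\subseteq\Pi$, let $L_JU_J$ and $L_JU_J^-$ be the corresponding standard parabolic subgroup and its opposite. The kernel $A_0$ of the action of $A$ on $\Pi$ has index at most $2$. For the groups under consideration, \cite[Lemma 7]{H} gives $U/U'=\prod_{s\in\Pi}X_s$. Here $X_s$ is the image of the root subgroup belonging to $s$, and is a non-trivial elementary abelian $2$-group. In particular $\lambda^2=1$.

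Let $I$ be the set of $s\in\Pi$ such that $\lambda$ is non-trivial on $X_s$. For every $s$, the stabilizer of $s$ in the $2$-group $A$ fixes a non-trivial character of $X_s$. Hence there is an $A$-invariant $\psi\in\Lin(U)$ that is non-trivial on every $X_s$ and agrees with $\lambda$ on $X_s$ for $s\in I$. Let $\psi_J\in\Lin(U)$ agree with $\psi$ on $X_s$ for $s\in J$, and be trivial on the other factors. Thus $\lambda_U=\psi_I$.

Deligne and Lusztig \cite{DL} construct a complex with terms
$$C^j=\bigoplus_{|J|=j}\Ind_{L_JU_J^-}^L\big(e_{U_J^-}V\big)\otimes\Lambda^j(\CC^J),$$
whose cohomology is concentrated in one degree. This cohomology is an irreducible $L$-module $V'$, the Alvis--Curtis dual of $V$. The differentials are canonical, so this is a complex of $(L\rtimes A)$-modules. (For Suzuki and Ree groups $A=1$, and we only need the resulting identity of characters \cite[\S8.2]{C}.)

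We take $\psi$-eigenspaces. By the Mackey formula, the $\psi$-eigenspace of $\Ind_{L_JU_J^-}^L(M)$, for an $L_J$-module $M$, comes from the double coset of $1$ alone (see \cite[\S8.1]{C}). It is therefore canonically isomorphic to the $\psi_{U\cap L_J}$-eigenspace of $M$. Moreover, multiplication by $e_{U_J}$ is an isomorphism $e_{U_J^-}V\to e_{U_J}V$, by \cite{HL}. Both maps commute with the stabilizer $A_J$ of $J$. We obtain an equality of virtual $A$-modules
$$\pm\,(V')^\psi=\sum_{J}(-1)^{|J|}\,\Ind_{A_J}^A\big(V^{\psi_J}\otimes\varepsilon_J\big),\leqno(1)$$
where $J$ runs over representatives of the $A$-orbits on subsets of $\Pi$, and $\varepsilon_J$ is the sign of the action of $A_J$ on $J$.

If $A=A_0$, we take the inner product of (1) with $1_A$. Otherwise we take the inner product with $1_A-\sigma$, where $\sigma$ is the linear character with kernel $A_0$. The terms with $A_J\neq A$ are induced from $A_0$ and contribute zero. Suppose that $A_J=A$, and that $\eta\in\Lin(A/A_0)$ occurs in $V^{\psi_J}$. Then $\psi_J\eta$ is a linear constituent of $V_P$ of order at most $2$. Since $\lambda$ is isolated, $\psi_J\eta=\lambda$, so $J=I$ and $\eta=1$. As $\varepsilon_J\in\Lin(A/A_0)$, the inner product equals $\pm\dim V^\lambda$, which is not zero.

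Hence $(V')^\psi\neq0$, that is, $V'$ affords a regular character of $L$. The dual of a regular character is semisimple, and semisimple characters have degree prime to the characteristic (see \cite[\S8.4]{C} and \cite[Chapter 14]{DM}). So $\dim V$ is odd.
\end{proof}

\subsection{Odd characteristic}

A quasisimple group $L$, with $S=L/Z(L)$, will be called \textit{rigid} if there is no $S$-pair $(G,V)$ such that $\dim V>1$ and the action of $S$ lifts to a linear action of $L$.

\begin{lem}\label{lem:comp}
Let $H$ be a finite group, let $V$ be an $H$-module, and let $\lambda\in\Lin(P)$ be isolated in $V$. Let $K$ be a component of $H$ that is a homomorphic image of a rigid group. Then $K$ acts trivially on $V^\lambda$.
\end{lem}

\begin{proof}
Let $K=K_1,\ldots,K_k$ be the $P$-conjugates of $K$, and let $E=K_1\cdots K_k$. We may assume that $H=EP$ and, by Lemma \ref{lem:basic}(ii), that $V_E$ is homogeneous. Suppose that $K$ acts non-trivially on $V$. Then $P$ preserves a decomposition $V=W_1\otimes\cdots\otimes W_k\otimes M$, where $W_i$ is a non-trivial irreducible $K_i$-module. By Lemma \ref{lem:tensor}, $W_1$ has an isolated line for $N_P(K)$. This group contains the Sylow $2$-subgroup $P\cap K$ of $K$. So the image of $KN_P(K)$ in $\PGL(W_1)$ contradicts rigidity.
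\end{proof}

\begin{prop}\label{prop:rigid}
Let $q$ be an odd prime power that is not a Mersenne prime. Then every finite group of Lie type over $\FF_q$ of simply connected type, with simple underlying algebraic group, is rigid.
\end{prop}

We prove Proposition \ref{prop:rigid} in Section \ref{sec:odd}. Theorem B follows at once from it and Lemma \ref{lem:comp}, since an isolated line would be fixed by the normal subgroup $S$.

\begin{proof}[Proof of Theorem A]
Let $S$ be of Lie type over $\FF_q$, with $q$ odd and not a Mersenne prime. Unless $S=\PSL_2(9)\cong\fA_6$, the simply connected group is the full covering group of $S$. So $S$ is good by Propositions \ref{prop:rigid} and \ref{prop:small}.

Let $\cC$ consist of the simple groups allowed in Theorem A, including $G_2(2)'$, together with all simple groups $\PSL_2(q)$. By the previous paragraph and Propositions \ref{prop:small} and \ref{prop:char2}, every member of $\cC$ is good.

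The maximal subgroups of odd index in simple groups are known \cite{LS,K}. Their non-abelian composition factors are as follows.
\begin{itemize}
\item In an alternating group they are alternating or $\PSL_3(2)$.
\item In a group of Lie type in characteristic $2$ they are again of Lie type in characteristic $2$.
\item In $\PSL_2(q)$ they are of the form $\PSL_2(q_0)$.
\item In any other group of Lie type over $\FF_q$, with $q$ odd, they are alternating, or of Lie type over $\FF_2$, $\FF_q$, $\FF_{q^2}$, $\FF_{q^3}$, or a subfield of $\FF_q$ over which $\FF_q$ has odd degree.
\end{itemize}
Hence $\cC$ is closed. By Proposition \ref{prop:red}, a module affording $\chi$ has no isolated line.
\end{proof}

\section{The proof of Proposition \ref{prop:rigid}}\label{sec:odd}

Throughout this section $q$ is a power of an odd prime $r$, and $q$ is not a Mersenne prime. In particular $q\geq5$. We begin with the base of the induction.

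\begin{lem}\label{lem:sl2}
The group $\SL_2(q)$ is rigid.
\end{lem}

\begin{proof}
Let $S=\PSL_2(q)$, and suppose that $(G,V)$ is an $S$-pair in which $V$ is a non-trivial $\SL_2(q)$-module. The centre of $\SL_2(q)$ lies in the derived subgroup of a Sylow $2$-subgroup, which stabilizes a line. So $V$ is an $S$-module.

Suppose first that $G\leq\PGL_2(q)$. Then $V$ affords a character $\chi$ of $G$, and $P$ is dihedral. Let $\epsilon=\pm1$ satisfy $q\equiv\epsilon\pmod 4$. Let $T$ be a cyclic torus of $G$ of order $(q-\epsilon)/|\PGL_2(q):G|$ normalized by $P$, and put $C=P\cap T$. The character table of $G$ shows that $\chi_T=k\rho+\epsilon\gamma$, where $\rho$ is the regular character of $T$, $k\geq1$, and $\gamma$ is a sum of at most two linear characters. If $\epsilon=-1$, then $|T:C|\geq3$. In both cases every character of $C$ occurs in $\chi_C$. The two characters of $C$ of order at most $2$ lie under distinct linear constituents of $\chi_P$. As $P/P'$ is elementary abelian, there is no isolated line.

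So $G\not\leq\PGL_2(q)$, and $q$ is a square. Suppose that $q=9$. By Proposition \ref{prop:small}(i), $\dim V$ is $5$ or $9$. Up to scalars, $V$ is then the deleted permutation module for an action of $G$ on $6$ or $10$ points. The group $P$ has two orbits on these points, one of length $2$. So $V_P$ has two distinct linear constituents. Again $P/P'$ is elementary abelian, and we have a contradiction.

Now let $q\neq9$. We replace $G$ by $\hat G$ and let $\lambda$ be isolated. We may assume that $P$ normalizes the diagonal torus $T$ of $S$. The odd part $T_0$ of $T$ is non-trivial and is inverted by an element of $P$. By Lemma \ref{lem:basic}(ii), $T_0$ acts trivially on $V^\lambda$. The group $P$ interchanges the two root subgroups $U$ and $U^-$; let $D$ be the stabilizer of $U$.

Take $0\neq v\in V^\lambda$ and write $v=\sum_{\xi\in\Lin(U)}v_\xi$ with $v_\xi\in V^\xi$. Suppose that $v_\xi\neq0$ for some $\xi\neq1$, and let $\Delta$ be the $D$-orbit of $\xi$. By Lemma \ref{lem:basic}(i), the vector $\sum_{\zeta\in\Delta}v_\zeta$ lies in $V^\lambda$, so it is fixed by $T_0$. Hence $\Delta$ is $T_0$-stable. This is impossible, since $T_0$ acts freely on the non-trivial characters of $U$ and $|\Delta|$ is a power of $2$. So $U$ fixes $v$. Then $U^-$ also fixes $v$, and so does $S$, a contradiction.
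\end{proof}

The inductive step rests on the following averaging lemma. Let $X$ be a group normalized by a $2$-group $D$, and let $\Omega$ be an $XD$-set on which $X$ is transitive. We say that $\Omega$ is \textit{$D$-generated} if the $X$-module $\CC\Omega$ is generated by its $D$-fixed vectors.

\begin{lem}\label{lem:average}
Let $X$ and $D$ be subgroups of $G$ as above, and let $\Omega$ be $D$-generated. Let $V$ be a $G$-module and let $\nu\in\Lin(D)$ be such that $X$ acts trivially on $V^\nu$. Suppose that the elements $\pi_x\in\CC G$ $(x\in\Omega)$ satisfy $g\pi_xg^{-1}=\pi_{gx}$ for all $g\in XD$. Then, for each $v\in V^\nu$, the vector $\pi_xv$ lies in $V^\nu$ and does not depend on $x$.
\end{lem}

\begin{proof}
The linear map $\CC\Omega\to V$ given by $x\mapsto\pi_xv$ commutes with $X$, and it sends $D$-fixed vectors into $V^\nu$. Since $\Omega$ is $D$-generated and $X$ acts trivially on $V^\nu$, its whole image lies in $V^\nu$. Hence $\pi_{gx}v=g\pi_xv=\pi_xv$ for all $g\in X$.
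\end{proof}

\begin{notation}\label{not:classical}
Let $Y$ be a central quotient of $\SL_n(q)$ or $\SU_n(q)$ with $n\geq3$, of $\Sp_n(q)$ with $n\geq4$, or of $\mathrm{Spin}_n^{\pm}(q)$ with $n\geq7$. It acts projectively on its natural module $\cV$. A \textit{point} is a one-dimensional subspace of $\cV$. In the linear case all subspaces are regarded as totally singular.

We fix a decomposition $\cV=\cA\oplus\cB$ with $\cB\neq0$, which is orthogonal if $\cV$ carries a form. We require that $\dim\cA$ is even and positive, and in the orthogonal case that $\cA$ has plus type and dimension at least $4$. Let $\Omega$ be the set of singular points of $\cA$, and let $\cP$ be the set of all points of $\cB$. For $x\in\Omega$, let $R_x$ be the unipotent radical of the stabilizer of $x$ in $Y$.

Let $X_\cA$ be the subgroup generated by the unipotent elements of $Y$ that stabilize $\cA$ and act trivially on $\cB$, and define $X_\cB$ similarly. Then $X_\cB=1$ if $\dim\cB=1$ or if $\cB$ is an orthogonal plane. Apart from this, $X_\cA$ and $X_\cB$ are central products of quasisimple groups of Lie type over $\FF_q$ or $\FF_{q^2}$.

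Finally, $D$ is a $2$-group acting on $Y$ by automorphisms that are induced by semilinear maps stabilizing $\cA$ and $\cB$.
\end{notation}

The eigenvalue computation in the next proof is familiar from the theory of tight sets and $m$-ovoids of polar spaces \cite{BKLP}.

\begin{lem}\label{lem:generated}
In Notation \ref{not:classical}, the $X_\cA D$-set $\Omega$ is $D$-generated.
\end{lem}

\begin{proof}
If $\cV$ is linear or $\dim\cA=2$, then $X_\cA$ is $2$-transitive on $\Omega$, and $|\Omega|$ is not a power of $2$. So $D$ is intransitive and the claim follows.

If $\cA$ is orthogonal of dimension $4$, then $\Omega=\Omega_1\times\Omega_2$ is a product of two projective lines, one for each factor $\SL_2(q)$ of $X_\cA$. Let $D_0$ be the subgroup of $D$ preserving both factors. Choose non-zero $D_0$-invariant functions $f_i$ on $\Omega_i$ with sum zero, taking $f_2=df_1$ if there is $d\in D\smallsetminus D_0$. The functions $1$, $f_1\otimes1+1\otimes f_2$ and $f_1\otimes f_2$ are $D$-invariant. They generate $\CC\Omega$, which is a sum of four non-isomorphic irreducible $X_\cA$-modules.

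In the remaining cases $\dim\cA=2m\geq4$, and $X_\cA$ has rank $3$ on $\Omega$. Let $(s,t)$ be $(q,q)$, $(q^2,q)$ or $(q,1)$, according as $\cA$ is symplectic, unitary or orthogonal. Then
$$|\Omega|=\frac{s^m-1}{s-1}\,(ts^{m-1}+1).$$
The graph on $\Omega$ joining non-perpendicular points has valency $k=ts^{2m-2}$. The other eigenvalues of its adjacency matrix $M$ are $-s^{m-1}$ and $ts^{m-2}$, and the three eigenspaces are the irreducible submodules of $\CC\Omega$.

Suppose that the claim fails, and let $O$ be a $D$-orbit on $\Omega$. Then its characteristic function $1_O$ is the sum of a constant function and a vector in the eigenspace for one of these two eigenvalues, say $\tau$. So $(M-\tau)1_O$ is constant, with integer value $|O|(k-\tau)/|\Omega|$. The two possibilities for $(k-\tau)/|\Omega|$ are
$$\frac{s^{m-1}(s-1)}{s^m-1}\qquad\text{and}\qquad\frac{ts^{m-2}(s-1)}{ts^{m-1}+1}.$$
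In lowest terms, the first has denominator $(s^m-1)/(s-1)$. The second has denominator $(q^m+1)/2$, $(q^{2m-1}+1)/(q+1)$ or $(q^{m-1}+1)/2$ in the three respective cases. None of these is a power of $2$, whereas $|O|$ is. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:step}
In Notation \ref{not:classical}, suppose that $Y$ is not of type $\SU_3(q)$. Let $YD$ be a finite group, let $V$ be a $YD$-module and let $\nu\in\Lin(D)$. If $X_\cA X_\cB$ acts trivially on $V^\nu$, then so does $Y$.
\end{lem}

\begin{proof}
Let $v\in V^\nu$ and $x\in\Omega$. The map $g\mapsto(g-1)|_\cB$ is a homomorphism from $R_x$ onto $\Hom(\cB,x)$. Its kernel lies in $X_\cA$, and so fixes $v$. For $y\in\cP$, the stabilizer $R_{x,y}$ of $y$ in $R_x$ is the preimage of the hyperplane of maps vanishing on $y$. Put $e_{x,y}=e_{R_{x,y}}-e_{R_x}$. Each non-trivial character of $\Hom(\cB,x)$ is trivial on exactly one hyperplane. So, for fixed $x$, the $e_{x,y}$ are orthogonal idempotents and
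$$v=e_{R_x}v+\sum_{y\in\cP}e_{x,y}v.\leqno(2)$$
We also have $ge_{x,y}g^{-1}=e_{gx,gy}$ for $g\in X_\cA X_\cB D$.

Let $\Delta$ be a $D$-orbit on $\cP$ and put $\pi_x=\sum_{y\in\Delta}e_{x,y}$. By Lemmas \ref{lem:average} and \ref{lem:generated}, the vector $w=\pi_xv$ lies in $V^\nu$ and is independent of $x$. In particular $\pi_xw=w$ for all $x\in\Omega$. We claim that $w=0$. Suppose not.

\textbf{(i)} Assume that $X_\cB\neq1$. The set $\{y\in\cP : e_{x,y}w\neq0\}$ is a non-empty subset of $\Delta$. It is independent of $x$, since $X_\cA$ fixes $w$. It is stable under $D$ and $X_\cB$, since these groups stabilize the line $\CC w$. So it equals $\Delta$, and $\Delta$ is $X_\cB$-stable.

The $X_\cB$-orbits on $\Delta$ are permuted transitively by $D$, so their length is a power of $2$. Thus a point of $\Delta$ is fixed by a Sylow $r$-subgroup of $X_\cB$. It is therefore singular, and its orbit consists of all singular points of $\cB$. But the number of these is divisible by some $q^j+1$ with $j\geq1$, or by some $(q^k-1)/(q-1)$ with $k\geq2$. This is a contradiction.

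\textbf{(ii)} Assume that $X_\cB=1$. Since $\SU_3(q)$ is excluded, $\cA$ contains a totally singular plane $\cX$. Let $R$ be the unipotent radical of its stabilizer. As before, $g\mapsto(g-1)|_\cB$ maps $R$ onto $\Hom(\cB,\cX)$, with kernel in $X_\cA$. For each point $x$ of $\cX$, it maps $R\cap R_x$ onto $\Hom(\cB,x)$.

Choose a character $\xi$ of $\Hom(\cB,\cX)$ for which $w$ has a non-zero component. Write $\xi(f)=\psi(\mathrm{tr}(f\circ c))$, where $c\in\Hom(\cX,\cB)$ and $\psi$ is a non-trivial additive character of the underlying field. Since $\pi_xw=w$, the restriction of $\xi$ to $\Hom(\cB,x)$ is non-trivial, and is trivial on the hyperplane belonging to some $y\in\Delta$. This means that $c(x)\in\Delta$, for every point $x$ of $\cX$. Hence $c$ is injective, $\cB$ is an orthogonal plane, and $|\Delta|=q+1$. This is again a contradiction.

\smallskip

The claim is proved. By (2), $v$ is fixed by $R_x$ for every $x\in\Omega$. If $\cV$ carries a form, then $\Omega$ contains two non-perpendicular points, and the corresponding opposite radicals generate $Y$. In the linear case we have shown that $v$ is fixed by the unipotent radical of the stabilizer of $\cA$. The same argument applied to the dual of $\cV$ shows that $v$ is fixed by the opposite radical, and hence by $Y$.
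\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Let $L$ be a counterexample, over any admissible field, with $S=L/Z(L)$ of least order. Let $(G,V)$ be an $S$-pair showing that $L$ is not rigid. We replace $G$ by $\hat G$ and $L$ by its image in $\hat G$. Let $\lambda\in\Lin(P)$ be isolated, and put
$$D=\Phi(P),\qquad\nu=\lambda_D.$$
By Lemma \ref{lem:basic}(i) we have $V^\nu=V^\lambda$. Since $L$ fixes no non-zero vector of $V$, it is enough to show that it acts trivially on $V^\lambda$.

The proper quasisimple subgroups used below are quotients of simply connected groups over $\FF_q$, $\FF_{q^2}$ or $\FF_{q^3}$, which are rigid by minimality. By Lemma \ref{lem:comp}, any central product of them that is normalized by $P$ acts trivially on $V^\lambda$. By Lemma \ref{lem:sl2}, $S\neq\PSL_2(q)$. There are five cases.

\medskip

\textbf{(i)} \textit{Classical groups.} Let $\cV$ be the natural module. In type $\Omega_8^+$ we choose it, among the three possibilities, to be $P$-invariant. Let $a$ be the largest power of $2$ that is less than $\dim\cV$. Consider the unordered pairs $\{\cA,\cB\}$ as in Notation \ref{not:classical} with $\dim\cA=a$. The order formulae for the classical groups show that their number is odd (compare \cite{CF}). The group $P$ permutes these pairs, possibly acting by dualities in the linear case, so it fixes one of them.

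Then $P$ normalizes $X_\cA X_\cB$, which therefore acts trivially on $V^\lambda$. The group $D$ lies in every subgroup of index $2$ in $P$. So it induces no dualities, and it stabilizes both $\cA$ and $\cB$. Lemma \ref{lem:step} now finishes this case, unless $L$ has type $\SU_3(q)$.

\medskip

\textbf{(ii)} \textit{The groups $\SU_3(q)$.} We keep the notation of (i), so that $X_\cA\cong\SL_2(q)$ acts trivially on $V^\lambda$. Let $0\neq v\in V^\lambda$. By Lemmas \ref{lem:average} and \ref{lem:generated}, $e_{R_x}v$ is independent of $x\in\Omega$. It is therefore fixed by $L$, and so is zero.

Fix $R=R_x$ and put $Z=R\cap X_\cA$. A torus of order $q-1$ in $X_\cA$ acts freely on the non-trivial elements of $R/Z\cong\FF_{q^2}$. Let $e=|P|^{-1}\sum_{g\in P}\lambda(g^{-1})g$, which acts on $V$ as the orthogonal projection onto $V^\lambda$. The operator $eue$ depends only on the double coset $X_\cA uX_\cA$. Summing over $u\in R/Z$ gives
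$$0=e+(q-1)\sum_{i=1}^{q+1}eu_ie$$
on $V$, for suitable $u_i\in R$. The element $|P|^2\sum_ieu_ie$ of $\CC G$ has algebraic integer coefficients, and it has the eigenvalue $-|P|^2/(q-1)$ on $V$. Hence $q-1$ is a power of $2$. So $q\equiv1\pmod4$, and $q$ is prime or $q=9$.

We may now take the image of $P$ in $\Aut(S)$ to be $\bar P=C\rtimes(\langle w\rangle\times A)$. Here $C$ is the Sylow $2$-subgroup of a cyclic torus of order $q^2-1$ in $\SU_3(q)$ normalizing $R$, the element $w$ is an involution, and $A$ is a group of automorphisms of $\FF_{q^2}$. We let $\bar P$ act linearly on $V$ so that it fixes an isolated line pointwise. Let $\mu\in\Lin(\bar P)$ have order $2$ and be non-trivial on $C$.

Since $Z$ fixes $v$ and $e_Rv=0$, some non-trivial character of $R/Z$ occurs in $V$. If $q$ is prime, put $P_1=C$. This group acts freely on the non-trivial characters of $R/Z$. If $q=9$, put $P_1=CA$. In this case the torus is transitive on these characters, so they all occur in $V$. They are indexed by $\FF_{81}^\times$, on which $C$ acts by multiplication with $2$-elements, and an element of order $5$ has a regular $P_1$-orbit.

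In both cases $V$ contains the regular module of $P_1$, and $\bar P/P_1$ is elementary abelian. So $\bar P$ acts on the non-zero space $V^{\mu_{P_1}}$ through an elementary abelian quotient, and without fixed vectors. Thus a character of $\bar P$ of order $2$ occurs in $V$. This contradicts the fact that $1_{\bar P}$ is isolated.

\medskip

\textbf{(iii)} \textit{The groups $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ and $E_8(q)$.} Let $H$ be the split subsystem subgroup of type $D_4$ in the first three cases, of type $D_4A_1^3$ in $E_7(q)$, and of type $D_4D_4$ in $E_8(q)$. Then $N_L(H)$ is a maximal subgroup of odd index in $L$, and its conjugacy class is stable under all automorphisms (see \cite[Table 5.1]{LSS} and \cite{LS}). So we may assume that $P$ normalizes $H$, and then $H$ acts trivially on $V^\lambda$.

Let $X\cong\mathrm{Spin}_8^+(q)$ be a component of $H$. Its centre is a Klein four-group $\{1,z_1,z_2,z_3\}$. In $E_8(q)$ the two components of $H$ have the same centre. Thus $P$ normalizes $Z(X)$, and $D$ normalizes $X$ and centralizes $Z(X)$.

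For each $i$, the group $C_L(z_i)$ has a component $Y_i\geq X$ of type $B_4$, $D_5$, ${}^2D_5$, $D_6$ or $D_8$, respectively. Its natural module decomposes as $\cA\oplus\cB$, with $\dim\cA=8$, $X_\cA=X$ and $X_\cB\leq H$. The group $D$ normalizes $Y_i$ and $X$. Since the natural module has dimension greater than $8$, $D$ acts by semilinear maps, and these stabilize $\cA$ and $\cB$. By Lemma \ref{lem:step}, each $Y_i$ acts trivially on $V^\nu=V^\lambda$.

The subgroup $\langle Y_1,Y_2,Y_3\rangle$ is normalized by the maximal subgroup $N_L(H)$ and is not contained in it. So it is normal in $L$, and equals $L$.

\medskip

\textbf{(iv)} \textit{The groups $G_2(q)$ and ${}^3D_4(q)$.} Let $z$ be an involution in $Z(P)\cap L$. The components of $C_L(z)$ are a long root subgroup $X\cong\SL_2(q)$ and a subgroup $X'\cong\SL_2(q^d)$, where $d=1$ or $3$ respectively. Both act trivially on $V^\lambda$, and both are normalized by $D$.

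Let $\{Z_x:x\in\Omega\}$ be the set of the $q+1$ Sylow $r$-subgroups of $X$. As $X$ is $2$-transitive on $\Omega$ and $q+1$ is not a power of $2$, the set $\Omega$ is $D$-generated. Let $R_x$ be the unipotent radical of the parabolic subgroup $N_L(Z_x)$. Then $R_x/Z_x$ is an $\FF_qX'$-module whose composition factors have dimension $2$, $4$ or $8$, and $N_X(Z_x)$ induces on it the full group of scalars.

Let $\cP$ be the set of $X$-orbits of pairs consisting of an element $x\in\Omega$ and a hyperplane of $R_x/Z_x$. The group $X'D$ acts on $\cP$, and for each $x$ we may identify $\cP$, as an $X'$-set, with the set of hyperplanes of $R_x/Z_x$. Let $R_{x,y}$ be the preimage in $R_x$ of the hyperplane $y\in\cP$, and put $e_{x,y}=e_{R_{x,y}}-e_{R_x}$. Then (2) holds for all $v\in V^\lambda$.

Suppose that $\sum_{y\in\Delta}e_{x,y}v\neq0$ for some $D$-orbit $\Delta$ on $\cP$. By Lemma \ref{lem:average}, this vector lies in $V^\lambda$ and is independent of $x$. Exactly as in part (i) of the proof of Lemma \ref{lem:step}, it follows that $X'$ has an orbit of $2$-power length on $\cP$. A subgroup of $X'$ of index prime to $r$ has index $1$ or a multiple of $q^d+1$. So $X'$ fixes a hyperplane of $R_x/Z_x$, which is impossible. Hence $v$ is fixed by all the groups $R_x$, and these generate $L$.

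\medskip

\textbf{(v)} \textit{The groups ${}^2G_2(q)$.} Here $q\geq27$, and the outer automorphism group has odd order. The group $Q=P\cap L$ is elementary abelian of order $8$ and is central in $P$. For each involution $z\in Q$, the centralizer $C_L(z)\cong\langle z\rangle\times\PSL_2(q)$ is maximal in $L$, by \cite{Kl}. The seven components $\PSL_2(q)$ act trivially on $V^\lambda$. The subgroup they generate meets $Q$ non-trivially and is normalized by $N_L(Q)$, which is irreducible on $Q$. So this subgroup contains $Q$ and all seven centralizers, and it equals $L$.

\medskip

In every case we have reached a contradiction, and the proof is complete.
\end{proof}

\begin{thebibliography}{9999}

\bibitem{BKLP}
{\sc J. Bamberg, S. Kelly, M. Law and T. Penttila,}
\newblock Tight sets and $m$-ovoids of finite polar spaces,
\newblock \emph{J. Combin. Theory Ser. A} \textbf{114} (2007), 1293--1314.

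\bibitem{C}
{\sc R. W. Carter,}
\newblock \emph{Finite groups of Lie type: conjugacy classes and complex characters},
\newblock Wiley, New York, 1985.

\bibitem{CF}
{\sc R. Carter and P. Fong,}
\newblock The Sylow $2$-subgroups of the finite classical groups,
\newblock \emph{J. Algebra} \textbf{1} (1964), 139--151.

\bibitem{DL}
{\sc P. Deligne and G. Lusztig,}
\newblock Duality for representations of a reductive group over a finite field,
\newblock \emph{J. Algebra} \textbf{74} (1982), 284--291.

\bibitem{DM}
{\sc F. Digne and J. Michel,}
\newblock \emph{Representations of finite groups of Lie type},
\newblock Cambridge University Press, Cambridge, 1991.

\bibitem{G1}
{\sc E. Giannelli,}
\newblock Characters of odd degree of symmetric groups,
\newblock \emph{J. London Math. Soc.} \textbf{96} (2017), 1--14.

\bibitem{G2}
{\sc E. Giannelli,}
\newblock A note on restriction of characters of alternating groups to Sylow subgroups,
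\newblock arXiv:1806.02119.

\bibitem{GN}
{\sc E. Giannelli and G. Navarro,}
\newblock Restricting irreducible characters to Sylow $p$-subgroups,
\newblock \emph{Proc. Amer. Math. Soc.} \textbf{146} (2018), 1963--1976.

\bibitem{GS}
{\sc E. Giannelli and B. Sambale,}
\newblock On restriction of characters to defect groups,
\newblock \emph{J. Algebra} \textbf{558} (2020), 423--433.

\bibitem{GLS}
{\sc D. Gorenstein, R. Lyons and R. Solomon,}
\newblock \emph{The classification of the finite simple groups, Number 3},
\newblock American Mathematical Society, Providence, 1998.

\bibitem{GLL}
{\sc J. A. Green, G. I. Lehrer and G. Lusztig,}
\newblock On the degrees of certain group characters,
\newblock \emph{Quart. J. Math. Oxford} \textbf{27} (1976), 1--4.

\bibitem{GL}
{\sc B. Gustavsson and S. Law,}
\newblock Minimal numbers of linear constituents in Sylow restrictions for symmetric groups,
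\newblock arXiv:2505.17904.

\bibitem{H}
{\sc R. B. Howlett,}
\newblock On the degrees of Steinberg characters of Chevalley groups,
\newblock \emph{Math. Z.} \textbf{135} (1974), 125--135.

\bibitem{HL}
{\sc R. B. Howlett and G. I. Lehrer,}
\newblock On Harish-Chandra induction and restriction for modules of Levi subgroups,
\newblock \emph{J. Algebra} \textbf{165} (1994), 172--183.

\bibitem{K}
{\sc W. M. Kantor,}
\newblock Primitive permutation groups of odd degree, and an application to finite projective planes,
\newblock \emph{J. Algebra} \textbf{106} (1987), 15--45.

\bibitem{Kl}
{\sc P. B. Kleidman,}
\newblock The maximal subgroups of the Chevalley groups $G_2(q)$ with $q$ odd, the Ree groups ${}^2G_2(q)$, and their automorphism groups,
\newblock \emph{J. Algebra} \textbf{117} (1988), 30--71.

\bibitem{LS}
{\sc M. W. Liebeck and J. Saxl,}
\newblock The primitive permutation groups of odd degree,
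\newblock \emph{J. London Math. Soc.} \textbf{31} (1985), 250--264.

\bibitem{LSS}
{\sc M. W. Liebeck, J. Saxl and G. M. Seitz,}
\newblock Subgroups of maximal rank in finite exceptional groups of Lie type,
\newblock \emph{Proc. London Math. Soc.} \textbf{65} (1992), 297--325.

\bibitem{MS}
{\sc G. Malle and B. Sp\"ath,}
\newblock Characters of odd degree,
\newblock \emph{Ann. of Math.} \textbf{184} (2016), 869--908.

\bibitem{M}
{\sc A. Moret\'o,}
\newblock The main problem of block theory: picky elements and subnormalizers,
\newblock arXiv:2604.24565.

\bibitem{N}
{\sc G. Navarro,}
\newblock Linear characters of Sylow subgroups,
\newblock \emph{J. Algebra} \textbf{269} (2003), 589--598.

\bibitem{RS}
{\sc D. Rossi and B. Sambale,}
\newblock Restrictions of characters in $p$-solvable groups,
\newblock \emph{J. Algebra} \textbf{587} (2021), 130--141.

\end{thebibliography}
\end{document}
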